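# An Approximation Scheme for Guarding Weakly Visible Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time approximation scheme for guarding a weakly visible polygon, interior included, with vertex guards. We also give one for guards placed anywhere on the boundary outside the interior of the base edge. The best previous ratio for both problems was $2+\varepsilon$, due to Ashur, Filtser and Katz. We first show that the guards seeing an interior point are connected through two shortest path trees, and from this we derive a separator theorem for guards. We then prove that the vertex problem becomes APX-hard if the base is a diagonal, and that the boundary problem becomes APX-hard if guards may also stand on the base.

## 1 Introduction

The art gallery problem asks for the fewest guards that together see a simple polygon $P$ with $n$ vertices. For guards placed at vertices, Ghosh [10] gave an $O(\log n)$-approximation, and King and Kirkpatrick [14] gave an $O(\log\log \mathrm{OPT})$-approximation. The problem is APX-hard [8], so it has no polynomial-time approximation scheme (PTAS) unless P = NP. It is therefore natural to ask which classes of polygons admit one.

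The main tool for such results is local search, as analyzed by Mustafa and Ray [17] and by Chan and Har-Peled [6]. One builds a planar graph on a locally optimal solution and an optimal solution, and uses separators to exchange small parts of the two. Krohn, Gibson, Kanade and Varadarajan [15] obtained a PTAS for guarding terrains in this way. There the points to be guarded lie on a curve, and planarity comes from their order along it.

**Weakly Visible Polygons.** A simple polygon is *weakly visible* from a segment if each of its points sees some point of the segment. We call it a *weakly visible polygon* if this holds for one of its edges, the *base* [3]. Bhattacharya, Ghosh and Roy [5] studied the approximability of guarding these polygons, using the shortest path trees rooted at the two ends of the base. They gave a 4-approximation for guarding the vertices and a 6-approximation for guarding the boundary. (The latter was stated for the whole polygon, but see [2] for a gap in that argument.)

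Katz [13] then extended the terrain argument to a PTAS for guarding the vertices or the boundary. He asked which families of polygons admit a PTAS, including when the interior must also be guarded. Exact algorithms are known for the variant in which all guards stand on the base [16].

**Guarding the Interior.** Guards that see the whole boundary can leave holes in the interior. Ashur, Filtser and Katz [2] showed that the holes left by $k$ such guards can be covered with $k$ more. Together with the PTAS for the boundary, this gives a $(2+\varepsilon)$-approximation for two problems:

- *vertex guarding*, where guards stand at vertices;
- *chain guarding*, where guards stand anywhere on the boundary except in the relative interior of the base.

To our knowledge these are the best known ratios.

The terrain argument meets a basic obstacle in the interior. Guards in deep pockets see narrow beams, and two families of beams can cross in a grid. Each crossing contains points seen by just one guard of each family. A graph on the guards that records these pairs contains a large complete bipartite graph.

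**Our Results.** We give a PTAS for vertex guarding (Theorem 8) and for chain guarding (Theorem 10). We assume neither general position nor convex angles at the ends of the base.

Both schemes follow from a separator theorem (Theorem 6). Any $k$ guards can be split into groups of size $O(r)$ so that $O(k/\sqrt r)$ additional vertices see every generic point that is seen by two groups. These vertices need not be among the given guards, which is how we avoid the obstacle above. They are found at the guards, their parents and the branching points in the two shortest path trees.

We also show that neither scheme extends further in the obvious way (Theorem 12). Vertex guarding is APX-hard for polygons weakly visible from a diagonal, a class also treated in [2]. Guarding a weakly visible polygon from its entire boundary is APX-hard as well.

## 2 Preliminaries

Let $P$ be a closed simple polygon with rational coordinates and vertex set $V$, where $|V|=n$. Two points *see* each other if the segment joining them lies in $P$. For a finite set $Z\subset P$, let $\mathrm{Vis}(Z)$ be the closed set of points seen by some member of $Z$. We say that $Z$ *guards* $P$ if $\mathrm{Vis}(Z)=P$. A *chord* is a segment with its endpoints on $\partial P$ and all other points in the interior of $P$.

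Until Section 5, $P$ is weakly visible from its edge $e=uv$. Let $\Gamma$ be the chain formed by all other edges, ordered from $u$ to $v$, and let $\Gamma[a,b]$ be its subchain from $a$ to $b$.

Let $\pi(a,b)$ denote the shortest path from $a$ to $b$ in $P$. We use two standard facts (see [11] for background).

**(F1)** The path $\pi(a,b)$ is unique and bends only at vertices, and its subpaths are shortest paths. In particular, if it contains two points of a segment lying in $P$, then it contains the part of the segment between them.

**(F2)** If $p$ sees $a$ and $b$, then $p$ sees every point of $\pi(a,b)$.

For (F2), recall that each component of the region hidden from $p$ is cut off by a single segment visible from $p$. A path that entered the component would have to leave through the same segment, contrary to (F1).

Remove from $P$ all lines through two vertices. What remains is a union of $O(n^4)$ open convex *cells*, and we call their points *generic*. A vertex sees either all of a cell or none of it, since the boundary of its visibility region lies on the removed lines. Generic points are dense in $P$, so a finite set guards $P$ if and only if it sees every generic point. We call a generic point *deep* if neither $u$ nor $v$ sees it.

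**Lemma 1.** *Let $p$ be deep. The points of $e$ that see $p$ form a closed interval $I$ of positive length in the relative interior of $e$. If $q$ is an endpoint of $I$, then the relative interior of $pq$ meets $\partial P$ in exactly one point, and this point is a vertex.*

*Proof.* The set $I$ is closed and nonempty, it is an interval by (F2), and it contains neither $u$ nor $v$. Take any $q\in I$. Since $p$ is generic, $pq$ overlaps no edge and contains at most one vertex. Since $pq\subset P$, its relative interior can meet $\partial P$ only in that vertex.

If there is no such vertex, then all points of $e$ near $q$ see $p$, so $q$ is not an endpoint of $I$. If there is one, then its two edges lie on the same side of the line $pq$, and the points of $e$ near $q$ on the other side see $p$. In both cases $I$ has positive length. ∎

Let $b_u(p)$ be the vertex given by Lemma 1 for the endpoint of $I$ nearer to $u$, and define $b_v(p)$ symmetrically. These vertices are the *blockers* of $p$. They are the analogue, for an interior point, of the designated blocker that Gibson, Krohn and Wang [12] associate with a pair of mutually invisible vertices.

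Choose $z\in I$ so that the line $zp$ contains no vertex. Extend $zp$ beyond $p$ until it first meets the boundary, at a point $p^*\in\Gamma$. Then $zp^*$ is a chord through $p$, and we call $p^*$ a *top* of $p$. Since $I$ has positive length, a top can be chosen outside any prescribed finite set.

The following lemma is the main geometric step.

**Lemma 2.** *Let $p$ be deep, let $p^*$ be a top of $p$, and let $g\in\Gamma$ see $p$. If $g\in\Gamma[u,p^*]$, then $\pi(g,u)$ passes through $b_u(p)$, and $p$ sees the whole subpath from $g$ to $b_u(p)$. If $g\in\Gamma[p^*,v]$, the same holds with $v$ in place of $u$.*

*Proof.* By symmetry we prove the first statement. Write $b=b_u(p)$, and let $q$ be the endpoint of $I$ nearer to $u$. Then $q$ lies strictly between $u$ and $z$.

The chord $zp^*$ cuts off a polygon $P'$ bounded by $\Gamma[u,p^*]$, $p^*z$ and $zu$. The segment $pq$ lies in $P'$, so $b\in\Gamma[u,p^*]$. The segments $pb$ and $bq$ are chords of $P'$, and they cut it into three parts:

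- a polygon $A$ bounded by $\Gamma[b,p^*]$, $p^*p$ and $pb$;
- the triangle $pqz$;
- a polygon $A'$ bounded by $\Gamma[u,b]$, $bq$ and $qu$.

Suppose that $g$ strictly precedes $b$ on $\Gamma$. Then $pg$ meets $bq$, so $g$ lies on the ray from $p$ through $b$. This ray leaves $P$ at $q$, and before that it meets $\Gamma$ only in $b$. This is a contradiction, so $g\in A$.

By (F1), the path $\pi(g,u)$ stays in $P'$. It starts in $A$ and ends in $A'$, so it meets both $pb$ and $bq$. Applying (F1) to the segment $pq$ shows that it contains $b$. Finally, $p$ sees both $g$ and $b$, so by (F2) it sees the subpath between them. ∎

## 3 Separating the Guards

In this section we connect the guards that see a common point within a planar graph of linear size. We then apply a planar separator theorem to this graph.

Let $Y$ be a finite set with $V\subseteq Y\subset\Gamma$. The *shortest path tree* $T_u$ has node set $Y$ and root $u$. The parent of a node $y\ne u$ is the first vertex of $P$ after $y$ on $\pi(y,u)$. By (F1), the proper ancestors of $y$ are the vertices of $P$ that follow $y$ on $\pi(y,u)$, in that order. The tree $T_v$ is defined in the same way.

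**Lemma 3.** *No two edges of $T_u$ have four distinct endpoints that alternate along $\Gamma$. The same is true of $T_v$.*

*Proof.* Two such edges are segments in $P$ with alternating endpoints on $\partial P$, so they share a point $q$. Neither segment has a vertex of $P$ in its relative interior. Hence, if $q$ is a vertex, it is an endpoint of both. If $q$ is not a vertex, then the parent end of each segment is the first vertex on $\pi(q,u)$. In both cases the four endpoints are not distinct. ∎

We will label each node of our graph with at most two vertices of $P$. A node is *lit* by a point $p$ if some vertex in its label sees $p$.

**Lemma 4.** *For every nonempty finite $X\subset\Gamma$ there is a labeled planar graph $H$ with at most $5|X|$ nodes, among them the points of $X$, with the following property. For every deep point $p$, any two points of $X$ that see $p$ are joined in $H$ by a path whose nodes are all lit by $p$.*

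*Proof.* The required property depends only on which points of $X\cup V$ see $p$. It therefore suffices to prove it for a finite set of deep points, one for each pattern that occurs. For each of these points $p$, choose a top $p^*\notin X\cup V$. Let $Y$ consist of $V$, $X$ and the chosen tops.

**A large planar graph.** Take disjoint copies of $T_u$ and $T_v$, and write $y^u$ and $y^v$ for the two copies of $y\in Y$. For each $x\in X$, add a node $x$ adjacent to $x^u$ and $x^v$. For each $y\in Y\setminus X$, add the edge $y^uy^v$.

This graph is planar. If $y$ is the $i$-th point of $Y$ along $\Gamma$, place $y^u$ at $(i,1)$ and $y^v$ at $(i,-1)$, and draw their connection vertically. Draw the edges of $T_u$ as semicircles above the upper row, and those of $T_v$ as semicircles below the lower row. By Lemma 3 there are no crossings.

**Contracting the trees.** The *anchor* of $x\in X$ in $T_u$ is $x$ itself if $x\in V$, and the parent of $x$ otherwise. Let $K$ be the subtree of $T_u$ formed by the paths from the anchors to $u$. All nodes of $K$ are vertices of $P$.

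Call a node of $K$ a *key node* if it is the root, is an anchor, or has at least two children in $K$. Every leaf of $K$ is an anchor, so there are at most $2|X|$ key nodes.

For a key node $w\ne u$, let $w^+$ be its nearest proper ancestor that is a key node. The *stretch* of $w$ is the path from $w$ up to, but not including, $w^+$. The stretch of $u$ is $\{u\}$, and we put $u^+=u$. The stretches partition $K$.

The *cluster* of $w$ consists of the nodes of $T_u$ whose path to the root first meets $K$ in the stretch of $w$. The clusters are connected and partition $T_u$. Contract the cluster of each key node $w$ to a single node, and label it $\{w,w^+\}$.

Do the same in $T_v$, and label each node $x\in X$ with its two anchors. The resulting graph $H$ is planar and has at most $5|X|$ nodes.

**Finding lit paths.** Fix one of the chosen deep points $p$, and suppose that some $x\in X\cap\Gamma[u,p^*]$ sees $p$. Write $b=b_u(p)$. By Lemma 2, if $g\in Y\cap\Gamma[u,p^*]$ sees $p$, then the path from $g$ to the root of $T_u$ passes through $b$, and all its nodes from $g$ to $b$ see $p$.

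Let $U$ be the union of these paths from $g$ to $b$. It is a subtree of $T_u$ containing $x$ and $p^*$, and all its nodes see $p$. It also contains the anchor $a$ of $x$. This is clear if $x\in V$. Otherwise $x\ne b$, so the parent of $x$ lies on the path from $x$ to $b$. Hence the node $x$ of $H$ is lit, and $b\in K$.

We claim that every cluster meeting $U$ is lit. Let $y\in U$ lie in the cluster of $w$, and let $y'$ be the first node of $K$ on the path from $y$ to the root. Since $b\in K$, the node $y'$ lies on the path from $y$ to $b$.

*Case 1: $b$ is not in the stretch of $w$.* Then $w^+$ lies on the path from $y'$ to $b$, so $w^+\in U$.

*Case 2: $b$ is in the stretch of $w$.* The nodes of this stretch other than $w$ are not anchors, and each has just one child in $K$. The path from the anchor $a$ up to $b$ must therefore contain $w$, so $w\in U$.

In either case a vertex of the label sees $p$, which proves the claim.

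It follows that the clusters meeting $U$, together with the points of $X\cap\Gamma[u,p^*]$ that see $p$, form a connected lit subgraph of $H$. This subgraph contains the cluster of $(p^*)^u$.

Symmetrically, if some points of $X\cap\Gamma[p^*,v]$ see $p$, then they all lie in a connected lit subgraph containing the cluster of $(p^*)^v$. When both subgraphs exist, they are joined by the edge that comes from $(p^*)^u(p^*)^v$. ∎

We use the following form of the planar separator theorem, due to Frederickson.

**Lemma 5 ([9]).** *There is a constant $c$ such that, for every planar graph with $N$ nodes and every integer $1\le r\le N$, the nodes can be covered by at most $cN/r$ sets, called regions, with the following properties. Every edge has both ends in a common region. Every region has at most $cr$ nodes, and at most $c\sqrt r$ of them are shared with other regions.*

Lemmas 4 and 5 together give a separator theorem for guards.

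**Theorem 6.** *There is an absolute integer constant $C\geq 1$ with the following property. For every finite $X\subset\Gamma$ and every integer $1\le r\le |X|$, there are a partition $X=X_1\cup\dots\cup X_t$ and sets $S_1,\dots,S_t\subseteq V$ such that:*

1. *$|X_i|\le Cr$ for every $i$;*
2. *$\sum_i |S_i|\le C|X|/\sqrt r$;*
3. *every generic point seen by both $X_i$ and $X\setminus X_i$ is seen by $S_i$.*

*Proof.* Apply Lemma 5 to the graph $H$ of Lemma 4. Assign each point of $X$ to one region containing it, and let $X_i$ be the set assigned to region $i$. Let $S_i$ consist of $u$, $v$ and the vertices in the labels of the shared nodes of region $i$. There are at most $5c|X|/r$ regions, and $|S_i|\le 2+2c\sqrt r$. This gives (1) and (2) for a suitable $C$.

For (3), let $p$ be a generic point seen by $x\in X_i$ and by $x'\in X\setminus X_i$. If $p$ is not deep, then $u$ or $v$ sees it. Otherwise $H$ has a lit path from $x$ to $x'$.

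An unshared node of region $i$ has all its neighbors in region $i$. The path starts in region $i$, and its last node $x'$ belongs to another region. It therefore contains a shared node of region $i$. That node is lit, so $S_i$ sees $p$. ∎

## 4 The Approximation Schemes

Fix $0<\varepsilon\le 1$, and put
$$\delta=\varepsilon/5,\qquad r=\lceil C^2/\delta^2\rceil,\qquad m=Cr .$$
With this choice, Theorem 6 gives $|X_i|\le m$ and $\sum_i|S_i|\le\delta|X|$. Note also that $(1+\delta)^2/(1-\delta)\le 1+\varepsilon$.

**Local Search.** Let $D$ be a finite set of candidates with $V\subseteq D\subset\Gamma$. Start with the guard set $R=V$. As long as there is a guard set $R'\subseteq D$ with
$$|R'|<|R|\quad\text{and}\quad |R\setminus R'|\le m,$$
replace $R$ by $R'$.

There are at most $n$ replacements. Since $|R'\setminus R|<m$, each step examines $|D|^{O(m)}$ sets. To test whether $R'$ guards $P$, form the arrangement of the lines joining a point of $R'\cup V$ to a different point of $V$. Visibility from each guard is constant on each open face in $P$, so it suffices to test one point per face. This takes polynomial time.

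The analysis is the exchange argument of [6, 17], with the sets $S_i$ added to each exchange.

**Lemma 7.** *If local search ends with $R$, then $|R|\le\frac{1+\delta}{1-\delta}|B|$ for every guard set $B\subseteq D$.*

*Proof.* If $|R|\le m$, then $|R|\le|B|$, since otherwise $B$ would be a valid replacement. So assume $|R|>m$, and apply Theorem 6 to $X=R\cup B$. For each $i$, let
$$R_i'=(R\setminus X_i)\cup(B\cap X_i)\cup S_i\subseteq D .$$

We claim that $R_i'$ guards $P$. Let $p$ be a generic point seen by neither $R\setminus X_i$ nor $B\cap X_i$. Since $R$ guards $P$, the set $X_i$ sees $p$. Since $B$ guards $P$, the set $X\setminus X_i$ sees $p$. Hence $S_i$ sees $p$, which proves the claim.

We have $|R\setminus R_i'|\le|X_i|\le m$, and the search has ended, so $|R_i'|\ge|R|$. Therefore
$$|R\cap X_i|\le|B\cap X_i|+|S_i| .$$
Summing over $i$ gives $|R|\le|B|+\delta(|R|+|B|)$, as required. ∎

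Taking $D=V$ gives our first scheme.

**Theorem 8.** *Given a weakly visible polygon with $n$ vertices and $0<\varepsilon\le1$, one can find, with $n^{O(1/\varepsilon^2)}$ arithmetic operations, a set of vertices that guards the whole polygon and has size at most $1+\varepsilon$ times the minimum.*

**Chain Guards.** Let $\mathrm{OPT}_\Gamma$ be the minimum size of a guard set contained in $\Gamma$. There are now infinitely many possible positions. A second use of Theorem 6 reduces them to polynomially many.

**Lemma 9.** *For fixed $\varepsilon$, one can compute in polynomial time a set $D$ with $V\subseteq D\subset\Gamma$ that contains a guard set of size at most $(1+\delta)\mathrm{OPT}_\Gamma$. The coordinates of its points are algebraic numbers whose degree is bounded in terms of $\varepsilon$.*

*Proof.* The *profile* of a finite set $Z\subset\Gamma$ is the set of cells contained in $\mathrm{Vis}(Z)$. We first compute a family $\mathcal Z$ such that every $Z\subset\Gamma$ with $|Z|\le m$ has a *representative* in $\mathcal Z$, meaning a set with the same profile and no more points. The empty set represents itself.

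Fix $1\le j\le m$ and a sequence of $j$ edges of $\Gamma$, with repetitions allowed. Parametrize the $l$-th edge linearly as $g_l(\tau_l)$, where $\tau_l\in[0,1]$. A cell $\sigma$ belongs to the profile of $\{g_1(\tau_1),\dots,g_j(\tau_j)\}$ exactly when
$$\forall p\in\sigma\ \ \forall\lambda_1,\dots,\lambda_j\in[0,1]:\quad
\bigvee_{l=1}^{j}\Big[(1-\lambda_l)p+\lambda_l\,g_l(\tau_l)\in P\Big].$$
Write $P$ as a union of triangles. Taken over all cells $\sigma$, these formulas and the conditions $\tau_l\in[0,1]$ then involve polynomially many rational polynomials of degree at most two in $2j+2$ variables.

For a fixed number of variables and fixed degree, a cylindrical algebraic decomposition adapted to such polynomials can be computed in polynomial time, with an algebraic sample point of bounded degree in each piece [4, 7]. Order the variables with $\tau_1,\dots,\tau_j$ first. Each of the formulas then has constant truth value on each piece of the induced decomposition of $\mathbb R^j$. So the sample points in $[0,1]^j$ realize every profile that occurs for these edges.

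We obtain $\mathcal Z$ by doing this for all $n^{O(m)}$ sequences of edges. Let $D$ be the union of $V$ and all members of $\mathcal Z$.

Now let $B\subset\Gamma$ be a minimum guard set. If $|B|\le m$, then its representative sees every cell, and we are done. Otherwise apply Theorem 6 to $X=B$, and put $S=\bigcup_i S_i$. Then $|S|\le\delta|B|$.

Let $\sigma$ be a cell not contained in $\mathrm{Vis}(S)$. Since $S$ consists of vertices, it sees no point of $\sigma$. By Theorem 6(3), the sets $\mathrm{Vis}(X_i)\cap\sigma$ are pairwise disjoint. They are closed in $\sigma$, finite in number, and cover $\sigma$. Since $\sigma$ is connected, it belongs to the profile of a single $X_i$.

Consequently $S$ and the representatives of the sets $X_i$ together see every cell. They form a guard set in $D$ of size at most $(1+\delta)|B|$. ∎

Run local search on this set $D$. Each comparison in the guard test involves a constant number of candidate points, and hence a constant number of algebraic numbers of bounded degree and polynomial bit length. It can therefore be carried out exactly in polynomial time [4]. By Lemmas 7 and 9, the result has size at most $\frac{(1+\delta)^2}{1-\delta}\mathrm{OPT}_\Gamma$. This proves the following theorem.

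**Theorem 10.** *For every fixed $\varepsilon>0$, there is a polynomial-time algorithm that, given a weakly visible polygon and its base, finds at most $(1+\varepsilon)\mathrm{OPT}_\Gamma$ points of $\Gamma$ that guard the whole polygon.*

## 5 Proving the Restrictions are Needed

Theorem 8 requires the base to be an edge, and Theorem 10 keeps guards out of its interior. We show that neither restriction can be dropped unless P = NP. Like earlier hardness proofs for guarding [5, 8], the construction attaches thin spikes to a room.

We reduce from minimum vertex cover in cubic graphs, which is APX-hard [1]. Let $F$ be a cubic graph with nodes $t_1,\dots,t_\nu$ and edges $f_1,\dots,f_\mu$, and let $\mathrm{vc}(F)$ be its vertex cover number. Form $F'$ by replacing each edge $f_j=t_it_{i'}$, where $i<i'$, with a path $t_{i'},w_j,w_j',t_i$.

A cover of $F$ extends to a cover of $F'$ by adding one node per path. Conversely, a cover of $F'$ contains $w_j$ or $w_j'$ for every $j$. If it contains both, we may replace $w_j$ by $t_{i'}$. After these replacements it contains an end of every $f_j$. Thus a cover of $F'$ of size $k$ yields a cover of $F$ of size at most $k-\mu$, and $\mathrm{vc}(F')=\mathrm{vc}(F)+\mu$.

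**The Room.** Let $u=(0,0)$ and $v=(1,0)$. The *room* is the convex polygon bounded by the left, top and right sides of the unit square and by a *floor* from $u$ to $v$. We use two floors:

- the *flat* floor is the single edge $uv$;
- the *bent* floor is the chain whose vertices lie on the parabola $y=x(x-1)/2$ at $x=i/(\nu+1)$, for $0\le i\le\nu+1$.

In both cases, identify $t_i$ with the point of the floor at $x=i/(\nu+1)$. For $f_j=t_it_{i'}$ with $i<i'$, let $s_j$ be the point of the floor at
$$x=\frac{i+j/(\mu+1)}{\nu+1}.$$
This point lies strictly between $t_i$ and $t_{i'}$. We call the points $t_i$ and $s_j$ *targets*. Their $x$-coordinates differ pairwise by at least $\gamma=1/((\nu+1)(\mu+1))$.

**The Spikes.** Let $h=c_0\gamma$, where $c_0$ is a sufficiently small positive rational constant. For each $j$, place points $a_j,w_j,w_j',a_j'$ on the top side, at horizontal offsets $-3h^2,-h^2,h^2,3h^2$ from $(j/(\mu+1),1)$. Attach triangular *spikes* above the three *mouths*
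$$a_jw_j,\qquad w_jw_j',\qquad w_j'a_j',$$
and aim them at $t_{i'}$, $s_j$ and $t_i$, respectively. This means that the tip of a spike lies at height $1+h$ on the line through its target and the midpoint of its mouth. The three spikes correspond to the edges $t_{i'}w_j$, $w_jw_j'$ and $w_j't_i$ of $F'$.

A mouth with midpoint $(\xi,1)$ and target $(x,y)$ has its tip at abscissa $\xi+h(\xi-x)/(1-y)$. This expression increases with $\xi$. It decreases as the target moves right along the floor, since the floor has $y\le0$ and slopes of absolute value at most $1/2$. The three tips therefore have the same left-to-right order as their mouths, and the three spikes meet only in $w_j$ and $w_j'$. They lie within distance $O(h)$ of $(j/(\mu+1),1)$, so spikes with different $j$ are disjoint. We obtain a simple polygon $P_F$ whose description has polynomial size.

**Lemma 11.** *For either floor, $P_F$ is weakly visible from $uv$, and every vertex cover of $F'$ guards $P_F$. Conversely, any $k$ boundary points that guard $P_F$ yield a vertex cover of $F'$ of size at most $k$.*

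*Proof.* The *beam* of a spike is the region seen by its tip. It lies in the wedge spanned by the two sides of the spike, and within the room this wedge has horizontal width $O(h)$. For small $c_0$, the beam misses the side walls and meets the floor only within distance $\gamma/3$ of its target. It is the part of the wedge on or above the floor, so it is convex. It contains the whole spike and the target.

The room is convex and contains $uv$. Every point of a spike sees its target along a segment that meets $uv$. Hence $P_F$ is weakly visible from $uv$.

Every node of $F'$ sees the room. Both ends of an edge of $F'$ lie in the beam of the corresponding spike, so each of them sees that spike. Hence every vertex cover guards $P_F$.

For the converse, a boundary point that sees a tip lies either on a side of that spike or on the floor within distance $\gamma/3$ of its target. A point on a side of a spike sees only one tip, unless it is $w_j$ or $w_j'$. In that case it sees the tips of the two edges of $F'$ incident with it. A point of the floor sees only tips with a common target, and only one spike is aimed at each $s_j$.

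Thus the tips seen by any boundary point correspond to edges of $F'$ with a common end. Replace each guard that sees a tip by such an end. Since all tips are seen, the result is a vertex cover. ∎

With the bent floor, $uv$ is a diagonal and every node of $F'$ is a vertex of $P_F$. With the flat floor, $uv$ is an edge and every node of $F'$ lies on the boundary. By Lemma 11, the optimum is $\mathrm{vc}(F)+\mu$ for vertex guards in the first case and for boundary guards in the second.

Since $F$ is cubic, $\mu\le3\,\mathrm{vc}(F)$. A $(1+\varepsilon)$-approximate guard set therefore yields a vertex cover of $F$ of size at most
$$(1+\varepsilon)\big(\mathrm{vc}(F)+\mu\big)-\mu\le(1+4\varepsilon)\,\mathrm{vc}(F).$$
This proves our last theorem.

**Theorem 12.** *Both of the following problems are APX-hard:*

1. *vertex guarding a simple polygon that is weakly visible from a diagonal;*
2. *guarding a polygon that is weakly visible from an edge, with guards allowed anywhere on its boundary.*

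## References

[1] P. Alimonti and V. Kann. Some APX-completeness results for cubic graphs. *Theoretical Computer Science* 237, 2000.

[2] S. Ashur, O. Filtser and M. J. Katz. A constant-factor approximation algorithm for vertex guarding a WV-polygon. *Journal of Computational Geometry* 12, 2021. arXiv:1907.01228.

[3] D. Avis and G. T. Toussaint. An optimal algorithm for determining the visibility of a polygon from an edge. *IEEE Transactions on Computers* C-30, 1981.

[4] S. Basu, R. Pollack and M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd edition. Springer, 2006.

[5] P. Bhattacharya, S. K. Ghosh and B. Roy. Approximability of guarding weak visibility polygons. *Discrete Applied Mathematics* 228, 2017. arXiv:1409.4621.

[6] T. M. Chan and S. Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. *Discrete & Computational Geometry* 48, 2012.

[7] G. E. Collins. Quantifier elimination for real closed fields by cylindrical algebraic decomposition. In *Automata Theory and Formal Languages*, LNCS 33, 1975.

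[8] S. Eidenbenz, C. Stamm and P. Widmayer. Inapproximability results for guarding polygons and terrains. *Algorithmica* 31, 2001.

[9] G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM Journal on Computing* 16, 1987.

[10] S. K. Ghosh. Approximation algorithms for art gallery problems in polygons. *Discrete Applied Mathematics* 158, 2010.

[11] S. K. Ghosh. *Visibility Algorithms in the Plane*. Cambridge University Press, 2007.

[12] M. Gibson, E. Krohn and Q. Wang. A characterization of visibility graphs for pseudo-polygons. In *ESA*, 2015. arXiv:1504.06350.

[13] M. J. Katz. A PTAS for vertex guarding weakly-visible polygons: an extended abstract. arXiv:1803.02160, 2018.

[14] J. King and D. Kirkpatrick. Improved approximation for guarding simple galleries from the perimeter. *Discrete & Computational Geometry* 46, 2011.

[15] E. Krohn, M. Gibson, G. Kanade and K. Varadarajan. Guarding terrains via local search. *Journal of Computational Geometry* 5, 2014.

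[16] S. Mondal, U. Das and S. Roy. Perfectly guarding straits: exact algorithms for guarding weak visibility polygons from their base. arXiv:2609.15510, 2026.

[17] N. H. Mustafa and S. Ray. Improved results on geometric hitting set problems. *Discrete & Computational Geometry* 44, 2010.
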